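\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=72pt]{geometry}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Ric{\mathrm{Ric}}
\def\scal{\mathrm{scal}}
\def\tr{\mathrm{tr}}
\def\Sp{\mathrm{Sp}}
\def\SO{\mathrm{SO}}
\def\Sym{\mathrm{Sym}}
\def\dv{\,dV}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Question}[Lemma]{Question}

\title[Scalar curvature rigidity of quaternion-K\"ahler manifolds]{On the range of scalar curvature rigidity for quaternion-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kr\"oncke and Semmelmann proved that quaternion-K\"ahler metrics of negative scalar curvature are scalar curvature rigid under small perturbations. We prove a sharp volume comparison, with no smallness assumption, for all metrics compatible with the quaternionic structure. On complete manifolds we also prove it for arbitrary metrics in a $C^0$-ball whose radius depends only on the dimension and a curvature bound. In contrast, the fully global statement is false: it fails for a complete quaternion-K\"ahler metric of bounded curvature on $\R^{4n}$, for every odd $n\geq3$.

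\vskip10pt
\noindent 2020 {\it Mathematics Subject Classification}: 53C21, 53C25, 53C26.

\noindent{\it Keywords}: quaternion-K\"ahler manifolds, scalar curvature rigidity, volume comparison
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Stability of quaternion-K\"ahler manifolds}
Let $(M,g)$ be a connected quaternion-K\"ahler manifold of dimension $N=4n\geq8$. Its holonomy lies in $\Sp(1)\cdot\Sp(n)$, it carries a parallel bundle $Q$ spanned locally by almost complex structures $I,J,K=IJ$, and it is Einstein. We call it \emph{negative} if $\scal_g<0$, and in this case we normalize
\[
\Ric_g=-g,\qquad \scal_g=-N.
\]
We write $\Delta=\nabla^*\nabla$ on functions. The Einstein operator on symmetric $2$-tensors is $\Delta_E=\nabla^*\nabla-2\mathring R$, where the sign is such that $\mathring Rg=\Ric$. An Einstein metric is \emph{stable} if $\Delta_E$ has a positive lower bound on compactly supported tt-tensors. Our starting point is the main theorem of \cite{KS}.

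\begin{Theorem}[Kr\"oncke--Semmelmann]\label{thm:KS}
Negative quaternion-K\"ahler metrics are stable and scalar curvature rigid. On a compact manifold they are non-deformable as Einstein metrics.
\end{Theorem}

The proof identifies $\Sym^2T^*M$ with a parallel subbundle of $\Lambda^4T^*M$, on which $\Delta_E-2$ becomes the Hodge Laplacian. It therefore shows that
\begin{equation}\label{eq:gap}
(\Delta_Eh,h)_{L^2}\geq2\|h\|^2_{L^2}
\end{equation}
for \emph{every} compactly supported symmetric $2$-tensor $h$. A spinorial approach to semi-stability is given in \cite{Art}. For positive scalar curvature, see \cite{HS} and the recently announced proofs of the LeBrun--Salamon conjecture \cite{HLW,OAI}.

\subsection{Scalar curvature rigidity}
A \emph{compact perturbation} of $g$ is a smooth metric $\hat g$ on $M$ which equals $g$ outside a compact set. Its relative volume is
\[
v(\hat g)=\int_M(dV_{\hat g}-dV_g).
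\]
Following Dahl and Kr\"oncke \cite{DK}, $g$ is \emph{scalar curvature rigid} if no compact perturbation \emph{near} $g$ satisfies $v(\hat g)=0$ and $\scal_{\hat g}\geq\scal_g$, with strict inequality somewhere. Here nearness involves second derivatives of the metric, and Theorem \ref{thm:KS} gives no information on the size of the neighbourhood. We shall work with the following stronger conclusion.

\begin{Definition}
We say that \emph{volume comparison holds} for a compact perturbation $\hat g$ if $\scal_{\hat g}\geq\scal_g$ implies $v(\hat g)\geq0$, with equality only if $\hat g$ is isometric to $g$.
\end{Definition}

One would like volume comparison to hold for all compact perturbations, in analogy with the positive mass theorem and with Schoen's conjecture for hyperbolic manifolds. For compact strictly stable Einstein manifolds it is known in a $C^2$-neighbourhood \cite{BCG,Yuan}. Local versions for conformally compact Einstein manifolds, for rank one symmetric spaces and for cusped hyperbolic $3$-manifolds were obtained in \cite{HJS,CSY,JV} from the long-time behaviour of the Ricci flow.

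\subsection{Main results}
A metric is \emph{quaternion-Hermitian} if $I$, $J$ and $K$ are orthogonal with respect to it. Such metrics depend on $n(2n-1)$ arbitrary functions. For them we need neither closeness to $g$, nor completeness, nor any curvature bound.

\begin{Theorem}\label{thm:herm}
Let $(M,g)$ be a negative quaternion-K\"ahler manifold with Levi-Civita connection $\nabla$. Every quaternion-Hermitian compact perturbation $\hat g$ satisfies
\[
2\,v(\hat g)\;\geq\;\int_M\Big(\scal_{\hat g}-\scal_g+\tfrac18|\nabla\hat g|^2_{\hat g}\Big)\dv_g,
\]
with equality only for $\hat g=g$. In particular, volume comparison holds for $\hat g$.
\end{Theorem}

Related volume bounds for the Chern scalar curvature of complex manifolds can be found in \cite{CXZ}. For general perturbations, uniform closeness of the metrics themselves is enough.

\begin{Theorem}\label{thm:C0}
For all $n\geq2$ and $\Lambda>0$ there is $\varepsilon=\varepsilon(n,\Lambda)>0$ with the following property. Let $(M^{4n},g)$ be a complete negative quaternion-K\"ahler manifold with $|R|\leq\Lambda$, and let $\hat g$ be a compact perturbation with $|\hat g-g|_g\leq\varepsilon$.
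\begin{enumerate}
\item[(i)] Volume comparison holds for $\hat g$.
\item[(ii)] If $M$ is compact and $\hat g$ is Einstein, then $\hat g$ is isometric to a constant multiple of $g$.
\end{enumerate}
\end{Theorem}

The constant does not depend on the volume, on the injectivity radius, or on the support of $\hat g-g$. For locally symmetric spaces, which include all known compact examples, it depends only on $n$. The two theorems combine as follows.

\begin{Corollary}\label{cor:open}
Let $(M,g)$ be a complete negative quaternion-K\"ahler manifold of bounded curvature, and fix a compact subset of $M$. Among the metrics which equal $g$ outside this subset, volume comparison holds on a $C^0$-open set containing all quaternion-Hermitian metrics.
\end{Corollary}

Our last result shows that the global statement is false. Thus the hypotheses on $\hat g$ cannot be removed from Theorems \ref{thm:herm} and \ref{thm:C0}, and the word ``near'' cannot be removed from the rigidity in Theorem \ref{thm:KS}.

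\begin{Theorem}\label{thm:counter}
For every odd $n\geq3$ there is a complete negative quaternion-K\"ahler metric $g$ of bounded curvature on $\R^{4n}$ which has a compact perturbation $\hat g$ with
\[
\scal_{\hat g}\geq\scal_g,\qquad \scal_{\hat g}\not\equiv\scal_g,\qquad v(\hat g)<0.
\]
One can also arrange $v(\hat g)=0$ instead.
\end{Theorem}

The metric $g$ contains a very short circle. We replace this circle by a Kaluza--Klein bubble of negative mass and then restore the topology by surgery. The last step requires $n$ to be odd. The following cases remain open.

\begin{Question}
Does volume comparison hold for all compact perturbations if $M$ is compact, or if $M$ is complete and $n$ is even? Can $\varepsilon$ in Theorem \ref{thm:C0} be chosen independently of $\Lambda$?
\end{Question}

By \cite{Pet}, a positive answer for compact $M$ would imply that no compact negative quaternion-K\"ahler manifold is simply connected.

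\section{Rigidity among quaternion-Hermitian metrics}

\subsection{An integral formula}
For a metric $g'$ with eigenvalues $\lambda_1,\dots,\lambda_N$ relative to $g$, put
\[
f=\tfrac12\sum_i\log\lambda_i,\qquad \psi=\sum_i\big(\log\lambda_i+\lambda_i^{-1}-1\big).
\]
Then $dV_{g'}=e^fdV_g$. Moreover $\psi\geq0$, and $\psi$ vanishes exactly where $g'=g$. Let $T_{ijk}=(\nabla_{e_i}g')(e_j,e_k)$ in a $g'$-orthonormal frame. Repeated indices are summed. The next lemma comes from writing Perelman's $\mathcal F$-functional \cite{Per}, with the fixed measure $dV_g$, in first order form.

\begin{Lemma}\label{lem:formula}
Let $\Ric_g=-g$. Suppose either that $g'$ is a compact perturbation, or that $g$ is complete, $g'$ is uniformly equivalent to $g$, and $g'-g$ and its first two derivatives are continuous, bounded and integrable. Then
\[
2\,v(g')\geq\int_M\Big(\scal_{g'}+N+|df|_{g'}^2+\psi+\tfrac14T_{ijk}T_{ijk}-\tfrac12T_{ijk}T_{jik}\Big)\dv_g.
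\]
\end{Lemma}

\begin{proof}
Let $G=(g')^{-1}$ and $C=\nabla^{g'}-\nabla$. Then $C^k_{ki}=\partial_if$ and
\[
(\Ric_{g'})_{ij}=(\Ric_g)_{ij}+\nabla_kC^k_{ij}-\nabla_i\nabla_jf+C^l_{ij}\partial_lf-C^k_{il}C^l_{kj}.
\]
Contract with $G$ and use $\nabla_kG^{ij}=-C^i_{kl}G^{lj}-C^j_{kl}G^{il}$. This gives
\[
\scal_{g'}=-\tr_{g'}g+\nabla_k\big(G^{ij}C^k_{ij}-G^{kj}\partial_jf\big)-|df|^2_{g'}+G^{ij}C^k_{il}C^l_{kj}.
\]
In a $g'$-orthonormal frame, and for fixed $i$, the matrix $(C^k_{il})$ has symmetric part $\frac12T_{ikl}$ and skew part $\frac12(T_{lik}-T_{kil})$. Hence the last term equals $-\frac14T_{ijk}T_{ijk}+\frac12T_{ijk}T_{jik}$. The divergence integrates to zero; in the second case this is Gaffney's theorem \cite{Gaf}. Finally,
\[
N-\tr_{g'}g=2f-\psi\leq2(e^f-1)-\psi.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:herm}}
The quaternionic structure enters through a pointwise inequality.

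\begin{Lemma}\label{lem:alg}
If $g'$ is quaternion-Hermitian, then $T_{ijk}T_{jik}\leq\frac14T_{ijk}T_{ijk}$.
\end{Lemma}

\begin{proof}
At each point, $Q$ and $g'$ give a unitary identification $T^*M^\C=H\otimes E$ with $\dim H=2$. The symmetric forms invariant under $I,J,K$ correspond to $\Lambda^2H\otimes\Lambda^2E$. They form a $\nabla$-parallel subbundle, so
\[
T\in(H\otimes\Lambda^2H)\otimes(E\otimes\Lambda^2E).
\]
We have $T_{ijk}T_{jik}=\langle(12)T,T\rangle$, and the transposition $(12)$ acts as the tensor product of the transpositions on $H^{\otimes3}$ and $E^{\otimes3}$.

For a Hermitian vector space $U$, the orthogonal compression of $(12)$ to $U\otimes\Lambda^2U$ is $\frac12((12)+(13))$. On this space $(23)=-1$, while $(12)+(13)+(23)$ equals $-3$ on $\Lambda^3U$ and $0$ on its complement. So the compression equals $-1$ on $\Lambda^3U$ and $\frac12$ on the complement. Since $\Lambda^3H=0$, the eigenvalues on the tensor product are $-\frac12$ and $\frac14$.
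\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:herm}]
Lemmas \ref{lem:formula} and \ref{lem:alg} give the stated inequality, with the additional term $\int_M\psi\dv_g$ on the right. This term is positive unless $\hat g=g$.
\end{proof}

\begin{Remark}
Let $M$ be compact. Every quaternion-Hermitian conformal class contains a metric with volume form $dV_g$. Applying the theorem to this metric shows that $[g]$ is the unique maximizer of the Yamabe constant among all such classes.
\end{Remark}

\section{Rigidity in a uniform $C^0$-neighbourhood}

In this section $(M,g)$ is complete with $\Ric_g=-g$ and $|R|\leq\Lambda$. The constants $c,C>0$ depend only on $n$ and $\Lambda$. As $g$ is Einstein, all derivatives of $R$ are bounded by such constants \cite{Shi}. Hence the pull-backs of $g$ by the exponential maps are uniformly controlled, with all derivatives, on balls of a fixed radius. We fix $\alpha\in(0,1)$ and write $\|\cdot\|_{j,\alpha;x}$ for the H\"older norm on such a ball in $T_xM$. Schauder estimates and interpolation inequalities in these norms do not involve the injectivity radius. A tensor \emph{decays rapidly} if it and each of its derivatives are $O(e^{-A\,d(o,\cdot)})$ for every $A$, where $o$ is a base point.

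\subsection{Smoothing}
Consider the normalized Ricci--DeTurck flow
\begin{equation}\label{eq:flow}
\partial_tg_t=-2(\Ric_{g_t}+g_t)+\mathcal L_Wg_t,\qquad W=\tr_{g_t}(\nabla^{g_t}-\nabla),\qquad g_0=\hat g.
\end{equation}
Its use for volume comparison follows \cite{HJS}. We run it only for a short fixed time, which is what keeps the constants uniform.

\begin{Lemma}\label{lem:smooth}
There is $t_0(n,\Lambda)>0$, and for every $\kappa>0$ there is $\varepsilon(n,\Lambda,\kappa)>0$, such that the following holds. If $\hat g$ is a compact perturbation with $|\hat g-g|\leq\varepsilon$, then \eqref{eq:flow} has a smooth solution on $[0,t_0]$, the tensor $g_t-g$ decays rapidly, uniformly in $t$, and $\|g_{t_0}-g\|_{C^4}\leq\kappa$.

If moreover $\scal_{\hat g}\geq-N$, then $\scal_{g_{t_0}}\geq-N$ and $v(g_{t_0})\leq v(\hat g)$, with equality only if $g_{t_0}$ is isometric to $\hat g$.
\end{Lemma}

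\begin{proof}
We use Simon's theorem \cite[Thm.\ 5.2]{Sim} for the unnormalized flow; see also \cite[Sec.\ 2]{LT}. After the usual rescaling, it gives for small $\varepsilon$ a solution on a uniform interval $[0,t_0]$, uniformly equivalent to $g$, with $|\nabla^jg_t|\leq C_jt^{-j/2}$ and $C_j=C_j(n,\Lambda)$. Since $\hat g$ is smooth with bounded derivatives, all derivatives of $g_t$ are also bounded up to $t=0$, by constants depending on $\hat g$.

The metric $g$ is stationary. So $h=g_t-g$ satisfies $\partial_th=g_t^{ab}\nabla_a\nabla_bh+O(|h|)+O(|\nabla h|^2)$. As long as $|h|\leq c$, it follows that
\[
(\partial_t-g_t^{ab}\nabla_a\nabla_b)|h|^2\leq C|h|^2.
\]
The maximum principle and continuity in $t$ give $|h|\leq C\varepsilon$ on $[0,t_0]$. Interpolation with the bounds on higher derivatives gives the $C^4$-estimate at time $t_0$. Let $\tilde d$ be a smoothing of $d(o,\cdot)$ with bounded gradient and Hessian. Comparison with multiples of $e^{A't-A\tilde d}$, for $A'$ large in terms of $A$, shows that $|h|$ decays faster than any exponential. By interpolation, so do its derivatives.

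Along the flow,
\[
(\partial_t+\Delta_{g_t}-\nabla_W)(\scal_{g_t}+N)=2|\Ric_{g_t}+g_t|^2-2(\scal_{g_t}+N),
\]
so the bound $\scal_{g_t}\geq-N$ is preserved. Volume growth is at most exponential. Thus $v(g_t)$ is finite and
\[
\tfrac{d}{dt}v(g_t)=-\int_M(\scal_{g_t}+N)\dv_{g_t}\leq0.
\]
If $v(g_{t_0})=v(\hat g)$, then $\scal_{g_t}\equiv-N$, and hence $\Ric_{g_t}=-g_t$. In that case $g_t$ moves by the flow of the bounded vector field $W$.
\end{proof}

\subsection{Fixing the gauge}
Let $\beta(k)=\delta k+\frac12d\,\tr k$ be the Bianchi operator of $g$, as in \cite{Biq}. For a vector field $X$ we have $\beta(\mathcal L_Xg)=PX$, where $P=\nabla^*\nabla+1$.

\begin{Lemma}\label{lem:gauge}
Suppose that $g'-g$ decays rapidly and that $\|g'-g\|_{C^4}\leq\kappa\leq c$. Then there is a $C^3$-diffeomorphism $\phi$ such that $k=\phi^*g'-g$ satisfies $\beta(k)=0$ and $\|k\|_{C^2}\leq C\kappa$. Moreover, $k$, $\nabla k$ and $\nabla^2k$ are integrable, and $v(\phi^*g')=v(g')$.
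\end{Lemma}

\begin{proof}
Let $p_t$ be the scalar heat kernel and set $\rho(x)=\int_1^\infty e^{-t/2}p_t(o,x)\,dt$. Then $\rho$ is positive and integrable, and $(\Delta+\frac12)\rho\geq0$. The Li--Yau inequality \cite{LY} gives $\rho(x)\leq C\rho(y)$ for $d(x,y)\leq1$. In particular $\rho$ decays at most exponentially, so $\|g'-g\|_{3,\alpha;x}=O(\rho(x))$.

Both weights $w=1$ and $w=\rho$ satisfy $(\Delta+1)w\geq w/2$. By Kato's inequality, the maximum principle and exhaustion by Dirichlet problems, a bounded source $F$ with $|F|\leq w$ has a unique bounded solution $P^{-1}F$, and $|P^{-1}F|\leq2w$. Schauder estimates then give
\begin{equation}\label{eq:schauder}
\sup_x\frac{\|P^{-1}F\|_{3,\alpha;x}}{w(x)}\leq C\sup_x\frac{\|F\|_{1,\alpha;x}}{w(x)},\qquad w\in\{1,\rho\}.
\end{equation}

Let $\phi_X(x)=\exp_xX(x)$, and define $\mathcal E$ by
\[
\beta(\phi_X^*g'-g)=PX+\beta(g'-g)+\mathcal E(X).
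\]
Thus $\mathcal E(X)$ is the sum of the quadratic remainder of $\beta(\phi_X^*g-g)$ and of $\beta\big(\phi_X^*(g'-g)-(g'-g)\big)$. So $\mathcal E(0)=0$. If $X$ and $Y$ have $C^{3,\alpha}$-norm $O(\kappa)$, then
\[
\|\mathcal E(X)-\mathcal E(Y)\|_{1,\alpha;x}\leq C\kappa\,\|X-Y\|_{3,\alpha;x}.
\]
By \eqref{eq:schauder}, the iteration $X_{j+1}=-P^{-1}(\beta(g'-g)+\mathcal E(X_j))$ with $X_0=0$ is contracting for both weights if $\kappa$ is small. Its limit satisfies $\|X\|_{3,\alpha;x}\leq C\kappa$ and $\|X\|_{3,\alpha;x}=O(\rho(x))$. This gives the assertions about $k$ for $\phi=\phi_X$.

The metric $\phi^*g$ is complete, so $\phi$ is a covering map. It is homotopic to the identity and hence a diffeomorphism. The homotopy formula for $\phi_{tX}$ writes the integrable form $\phi^*dV_{g'}-dV_{g'}$ as the differential of a form of size $O(|X|)$. Its integral therefore vanishes by \cite{Gaf}.
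\end{proof}

\subsection{Proof of Theorem \ref{thm:C0}}
The inequality \eqref{eq:gap} and the bound $\Delta_E\geq\nabla^*\nabla-C$ give, by density,
\begin{equation}\label{eq:coercive}
(\Delta_Ek,k)_{L^2}\geq c\|k\|^2_{H^1}
\end{equation}
for the tensors $k$ of Lemma \ref{lem:gauge}.

\begin{proof}[Proof of Theorem \ref{thm:C0}]
(i) Let $\scal_{\hat g}\geq-N$. Apply Lemma \ref{lem:smooth}, and then Lemma \ref{lem:gauge} to $g_{t_0}$. We insert $\phi^*g_{t_0}=g+k$ into Lemma \ref{lem:formula}. Up to errors bounded by $C\kappa(|k|^2+|\nabla k|^2)$, the terms following $\scal+N$ are
\[
\tfrac14|d\,\tr k|^2+\tfrac12|k|^2+\tfrac14|\nabla k|^2-\tfrac12\nabla_ik_{jl}\nabla_jk_{il}.
\]
Integration by parts and the Ricci identity give
\[
\int_M\nabla_ik_{jl}\nabla_jk_{il}\dv_g=\int_M\big(|\delta k|^2+|k|^2+\langle\mathring Rk,k\rangle\big)\dv_g.
\]
Since $\delta k=-\frac12d\,\tr k$, we obtain
\[
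2v(\hat g)\geq2v(g_{t_0})\geq\tfrac14(\Delta_Ek,k)_{L^2}+\tfrac18\|d\,\tr k\|_{L^2}^2-C\kappa\|k\|^2_{H^1}\geq c\|k\|_{H^1}^2,
\]
where the last step uses \eqref{eq:coercive} and a small choice of $\kappa=\kappa(n,\Lambda)$. Hence $v(\hat g)\geq0$. If $v(\hat g)=0$, then $k=0$ and $v(g_{t_0})=v(\hat g)$. So $g_{t_0}$ is isometric both to $g$ and to $\hat g$.

(ii) If $\hat g$ is Einstein, then $g_{t_0}$ is isometric to a multiple of $\hat g$. Its Einstein constant is within $C\kappa$ of $-1$. Thus a multiple $g'$ of $g_{t_0}$ satisfies $\Ric_{g'}=-g'$ and $\|g'-g\|_{C^4}\leq C\kappa$. Let $k$ be given by Lemma \ref{lem:gauge}. As $\beta(k)=0$, the Einstein equation for $g+k$ reads
\[
\Delta_Ek=O\big(|k||\nabla^2k|+|\nabla k|^2+|k|^2\big).
\]
Pairing with $k$ and using \eqref{eq:coercive} gives $c\|k\|_{H^1}^2\leq C\kappa\|k\|^2_{H^1}$. Hence $k=0$ for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:open}]
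Otherwise some quaternion-Hermitian metric $\gamma$ is a $C^0$-limit of metrics $\hat g_j$, with supports in the given set, for which volume comparison fails. These satisfy $\scal_{\hat g_j}\geq-N$ and $v(\hat g_j)\leq0$. A lower scalar curvature bound passes to a smooth $C^0$-limit \cite{Gro,Bam}. So $\scal_\gamma\geq-N$ and $v(\gamma)\leq0$, and Theorem \ref{thm:herm} gives $\gamma=g$. This contradicts Theorem \ref{thm:C0} for large $j$.
\end{proof}

\section{Failure of global rigidity}

In this section the metrics are not normalized, since Theorem \ref{thm:counter} is invariant under scaling.

\subsection{Quaternion-K\"ahler metrics with a short circle}
We use quaternion-K\"ahler reduction \cite{GaL}. Quotients of $\H H^{n+1}$ by noncompact one-parameter groups, such as those below, go back to Galicki \cite{Gal}.

Equip the right vector space $\H\oplus\H\oplus\H^n$ with the Hermitian form
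\[
\langle u,u'\rangle=-\tfrac12(\bar u_+u_-'+\bar u_-u_+')+\textstyle\sum_l\bar x_lx_l',\qquad u=(u_+,u_-,x).
\]
The space $\H H^{n+1}$ of negative lines consists of the points $[1:\eta:x]$, where $\eta=a+\zeta$ with $a\in\R$, $\zeta\in\mathrm{Im}\,\H$ and $a>|x|^2$. The skew-Hermitian maps
\[
Au=(iu_+,iu_-,3ix),\qquad Bu=(-u_+,u_-,0)
\]
define commuting Killing fields, again denoted by $A$ and $B$. Their flows are
\[
(\eta,x)\mapsto(e^{it}\eta e^{-it},e^{3it}xe^{-it}),\qquad(\eta,x)\mapsto(e^{2t}\eta,e^tx).
\]
Put $X_s=A+sB$ for $s\geq0$. The zero set of its moment map is given by $\langle u,X_su\rangle=0$, that is,
\[
Z_s=\big\{\,ai+i\times\zeta+s\zeta=m(x)\,\big\},\qquad m(x)=3\textstyle\sum_l\bar x_l\,i\,x_l,
\]
where $\times$ is the cross product on $\mathrm{Im}\,\H$.

Let $s>0$. Since $X_s(a)=2sa$, the flow of $X_s$ is free and proper, and each orbit in $Z_s$ meets $S_s=Z_s\cap\{a=1\}$ exactly once and transversally. The reduction theorem of Galicki and Lawson says that the quotient metric $g_s$ on $Z_s/\R\cong S_s$ is quaternion-K\"ahler, with scalar curvature of the same sign as $\H H^{n+1}$. Their proof is a local computation and applies to free proper actions.

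The map $\zeta\mapsto i\times\zeta+s\zeta$ is invertible. Hence $x$ identifies $S_s$ with the ball
\[
M=\{x\in\H^n:|x|<1\}\cong\R^{4n}.
\]
The field $A$ induces an isometric action of the circle $\R/\pi\Z$ on $(M,g_s)$. Writing $x=z+wj$ with $z,w\in\C^n$, this action is
\begin{equation}\label{eq:action}
(z,w)\mapsto(e^{2it}z,e^{4it}w).
\end{equation}
Let $\Gamma\subset M$ be the orbit of $x_0=(3^{-1/2},0,\dots,0)$. It is a free orbit.

\begin{Lemma}\label{lem:collapse}
For each $s>0$ the metric $g_s$ is complete and has bounded curvature. Given $\ell>0$, there are, for all small $s$, constants $c_s>0$ and circle-equivariant embeddings
\[
\iota_s:(\R/\ell\Z)\times\{y\in\R^{N-1}:|y|\leq4\}\to M
\]
with core $\Gamma$, such that $\iota_s^*(c_sg_s)\to d\theta^2+|dy|^2$ smoothly as $s\to0$.
\end{Lemma}

\begin{proof}
The submanifold $Z_s$ is closed and $Z_s\to M$ is a Riemannian submersion, so $g_s$ is complete. The normal space of $Z_s$ is $Q\cdot X_s$. Hence the second fundamental form of $Z_s$ and the O'Neill tensor of the submersion are bounded by a multiple of $|\nabla X_s|/|X_s|$. The flow of $X_s$ translates the geodesic $\{\zeta=0,\,x=0\}$ with nonzero speed. Displacement in a Hadamard manifold is smallest along an axis, so $|X_s|$ has a positive lower bound. The Cartan decomposition at any point expresses the Killing form of $X_s$ as $b_1|X_s|^2-b_2|\nabla X_s|^2$, with fixed $b_1,b_2>0$. So $|\nabla X_s|/|X_s|$ is bounded, and the Gauss and O'Neill formulas bound the curvature of $g_s$.

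The point $p=[1:1:x_0]$ lies in $S_s$ for all $s\geq0$, and $dm$ is surjective at $x_0$. Near the $A$-orbit of $p$, the sets $S_s$ therefore form a smooth family of invariant submanifolds, including $s=0$. Choose embeddings $\sigma_s$ of a small ball in $\R^{N-1}$ into $S_s$, smooth in $s$ and transversal to $A$, with $\sigma_s(0)=p$. Since the orbit is free, $(t,y)\mapsto t\cdot\sigma_s(sy)$ is an equivariant embedding on any given compact set when $s>0$ is small.

The metric $g_s$ is given by $\langle V^\perp,V'^\perp\rangle$, where $\perp$ is the projection orthogonal to $X_s$. Note that $A^\perp=-sB^\perp$. So in the coordinates $(t,y)$ the coefficients of $s^{-2}g_s$ form the Gram matrix of
\[
-B^\perp,\ (\partial_1\sigma_s)^\perp,\dots,(\partial_{N-1}\sigma_s)^\perp\qquad\text{at the point }\sigma_s(sy).
\]
As $s\to0$ this converges smoothly on compact sets to a constant matrix. The limit is positive definite, because $A,B,\partial_1\sigma_0,\dots,\partial_{N-1}\sigma_0$ are linearly independent at $p$. A change of coordinates $(t,y)\mapsto(t+b\cdot y,Ly)$ with $L$ linear turns the limit into a product metric. A constant rescaling makes the length of the circle equal to $\ell$.
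\end{proof}

\begin{Lemma}\label{lem:top}
Let $M'$ be obtained from $M$ by surgery along $\Gamma$ with a circle-invariant framing. If $n$ is odd, then $M'\cong M\#(S^2\times S^{N-2})$ by a diffeomorphism which is the identity outside a compact set.
\end{Lemma}

\begin{proof}
The circle $\Gamma$ bounds a flat disc in the $z_1$-plane. Any two invariant framings differ by a constant matrix. One of them consists of the radial vector of the disc together with a frame of the complementary $\C^{2n-1}$. By \eqref{eq:action}, this frame rotates with total weight $(n-1)+2n=3n-1$ relative to a constant frame. For odd $n$ this number is even, so the resulting loop in $\SO(N-2)$ is contractible. The framing is thus homotopic to the one induced by the disc. Surgery with that framing is the connected sum with $S^2\times S^{N-2}$.
\end{proof}

\subsection{A bubble of negative mass}
The following metric is a variant of the Kaluza--Klein bubbles of Witten \cite{Wit} and Brill--Horowitz \cite{BH}. It is made flat at infinity, in the spirit of Lohkamp \cite{Loh}.

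Let $\omega$ be a smooth function on $[0,\infty)$ with $\omega''>0$ on $[0,1)$ and $\omega=0$ on $[1,\infty)$. Then $F(r)=1-r^{2-N}\omega(r)$ has a unique zero $r_0\in(0,1)$, and $F'(r_0)>0$. Put $\ell=4\pi/F'(r_0)$ and
\[
\gamma=F\,d\theta^2+F^{-1}dr^2+r^2g_{S^{N-2}},\qquad r\geq r_0,\quad\theta\in\R/\ell\Z.
\]
This is a smooth metric on $Y=\R^2\times S^{N-2}$. On $\{r\geq1\}$ it equals $d\theta^2+|dy|^2$, with $r=|y|$. Its scalar curvature is
\[
\scal_\gamma=-F''-\frac{2(N-2)}{r}F'+\frac{(N-2)(N-3)}{r^2}(1-F)=r^{2-N}\omega'',
\]
which is nonnegative, and positive on $\{r<1\}$. Its volume form is $r^{N-2}\,d\theta\,dr\,dV_{S^{N-2}}$, as for the flat metric, but $r$ starts at $r_0>0$. Therefore
\begin{equation}\label{eq:less}
\mathrm{Vol}\big(\{r\leq3\},\gamma\big)<\mathrm{Vol}\big((\R/\ell\Z)\times\{|y|\leq3\}\big).
\end{equation}

We shall spread a strict scalar curvature inequality by a standard conformal change, which does not increase the volume.

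\begin{Lemma}\label{lem:spread}
Let $\Omega$ be a connected, relatively compact domain with smooth nonempty boundary in a Riemannian manifold with metric $\gamma$, of dimension $N\geq6$. Let $U\subset\Omega$ be open and nonempty. There is a smooth function $0\leq\varphi\leq1$, positive exactly on $\Omega$, with the following property. If $\gamma'$ is sufficiently $C^1$-close to $\gamma$ on $\overline\Omega$, and if $\tau\in(0,1)$ and $\sigma\in[-1,0]$, then $(1-\tau\varphi)^{4/(N-2)}\gamma'$ has scalar curvature $>\sigma$ at each point of $\Omega\setminus U$ where $\scal_{\gamma'}\geq\sigma$.
\end{Lemma}

\begin{proof}
Choose a defining function $q>0$ of $\Omega$ with no critical points in $\overline\Omega\setminus U$. For this, take a Morse function and move its critical points into $U$ by a diffeomorphism. Let $\varphi=e^{-L/q}$ on $\Omega$ and $\varphi=0$ elsewhere. For large $L$ and all $\gamma'$ near $\gamma$,
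\[
-\Delta\varphi=\varphi\,q^{-4}\big(L^2|dq|^2-2Lq|dq|^2-Lq^2\Delta q\big)\geq\varphi\qquad\text{on }\Omega\setminus U.
\]
Put $u=1-\tau\varphi$ and $c_N=\frac{4(N-1)}{N-2}$. As $u^{4/(N-2)}\geq u$, the new scalar curvature $S$ satisfies, at the points in question,
\[
u^{\frac{N+2}{N-2}}(S-\sigma)\geq c_N\Delta u+\sigma u\big(1-u^{\frac4{N-2}}\big)\geq(c_N-1)\tau\varphi>0.\qedhere
\]
\end{proof}

Finally we need the quantitative form of the Gromov--Lawson surgery theorem \cite{GrL}; see \cite[Sec.\ 2]{PY} and \cite[Prop.\ 2.1 and Appendix A]{Swe}.

\begin{Theorem}[\cite{GrL,PY,Swe}]\label{thm:surgery}
Let $\Sigma$ be an embedded sphere of codimension at least $3$ with trivial normal bundle in a Riemannian manifold, and suppose that $\scal>\sigma$ along $\Sigma$. Then surgery along $\Sigma$ can be performed inside any given neighbourhood of $\Sigma$, keeping $\scal>\sigma$ on the modified part and changing the volume arbitrarily little. The same holds for connected sums.
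\end{Theorem}

\subsection{Proof of Theorem \ref{thm:counter}}
\begin{proof}[Proof of Theorem \ref{thm:counter}]
Apply Lemma \ref{lem:collapse} with the number $\ell$ of the bubble. The scalar curvature of $c_sg_s$ is a negative constant $\mu_s$, and $\mu_s\to0$ as $s\to0$. We may assume $\mu_s\geq-1$.

\emph{Step 1: inserting the bubble.} Remove $\iota_s(\{|y|<1\})$ from $M$ and glue in $\{r\leq1\}\subset Y$. The result is the manifold $M'$ of Lemma \ref{lem:top}. Let $\gamma_s$ be the metric on $M'$ which equals $\gamma$ on $\{r\leq1\}$, equals $c_sg_s$ outside $\{r<2\}$, and interpolates between them by a fixed cutoff function. Then $\gamma_s\to\gamma$ smoothly on $\{r\leq4\}$.

Apply Lemma \ref{lem:spread} to $(Y,\gamma)$ with $\Omega=\{r<3\}$ and $U=\{r<r_1\}$, where $r_0<r_1<1$. Since $\scal_\gamma>0$ on $\overline U$, we can fix $\tau$ so small that $(1-\tau\varphi)^{4/(N-2)}\gamma$ has positive scalar curvature on all of $\Omega$. For small $s$, the metric
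\[
\gamma_s'=(1-\tau\varphi)^{4/(N-2)}\gamma_s
\]
then has positive scalar curvature on the compact set $\{r\leq2\}$. On $\{2\leq r<3\}$ we have $\scal_{\gamma_s}=\mu_s$, so Lemma \ref{lem:spread} gives $\scal_{\gamma_s'}>\mu_s$ there. Outside $\{r<3\}$ we have $\gamma_s'=c_sg_s$. By \eqref{eq:less}, for small $s$ the new region $\{r\leq3\}$ has strictly smaller volume than the region $\iota_s(\{|y|\leq3\})$ which it replaces. Fix such an $s$, and put $g=c_sg_s$ and $\mu=\mu_s$.

\emph{Step 2: restoring the topology.} By Lemma \ref{lem:top}, $M'$ contains a sphere $\Sigma=S^2\times\{pt\}$ with trivial normal bundle. Surgery along $\Sigma$ gives back $M$, by a diffeomorphism which is the identity outside a compact set. Apply Lemma \ref{lem:spread} to $\gamma_s'$, with a domain containing $\Sigma\cup\{r\leq3\}$, with $U=\{r<2\}$ and with small $\tau$. The resulting metric still equals $g$ outside a compact set, and its volume has not increased. It satisfies $\scal\geq\mu$ everywhere and $\scal>\mu$ along $\Sigma$.

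The codimension of $\Sigma$ is $N-2\geq3$. So Theorem \ref{thm:surgery} produces a compact perturbation $\hat g$ of $g$ on $M$ with $\scal_{\hat g}\geq\mu$, with strict inequality on an open set, and with $v(\hat g)<0$.

\emph{Step 3: equal volumes.} At a point where $\scal_{\hat g}>\mu$, form the connected sum with a sphere of positive scalar curvature which contains a round cylinder, attaching it away from the cylinder. If the sphere is small enough, the relative volume stays negative. Now lengthen the cylinder until the relative volume is zero.
\end{proof}

\begin{Remark}
For even $n$, the surgery in Lemma \ref{lem:top} gives the connected sum of $M$ with the nontrivial $S^{N-2}$-bundle over $S^2$. This manifold is not spin, and surgeries of codimension at least $3$ cannot turn it back into $\R^{4n}$. So the construction does not extend to that case.
\end{Remark}

\begin{thebibliography}{99}
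\bibitem{Art} D.~Artacho, \emph{On the stability of Einstein metrics carrying a special twisted spinor}, arXiv:2512.01620.
\bibitem{Bam} R.~Bamler, \emph{A Ricci flow proof of a result by Gromov on lower bounds for scalar curvature}, Math. Res. Lett. 23 (2016).
\bibitem{BCG} G.~Besson, G.~Courtois, S.~Gallot, \emph{Volume et entropie minimale des espaces localement sym\'etriques}, Invent. Math. 103 (1991).
\bibitem{Biq} O.~Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque 265 (2000).
\bibitem{BH} D.~Brill, G.~Horowitz, \emph{Negative energy in string theory}, Phys. Lett. B 262 (1991).
\bibitem{CXZ} B.-Y.~Chen, Y.~Xiong, L.~Zhang, \emph{Scalar curvature, volumes and the Bergman kernel}, arXiv:2606.01153.
\bibitem{CSY} J.~Chen, Y.~Shan, Y.~Ye, \emph{The volume comparison of symmetric spaces of non-compact type of rank 1}, arXiv:2508.08674.
\bibitem{DK} M.~Dahl, K.~Kr\"oncke, \emph{Local and global scalar curvature rigidity of Einstein manifolds}, Math. Ann. 388 (2024).
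\bibitem{Gaf} M.~Gaffney, \emph{A special Stokes's theorem for complete Riemannian manifolds}, Ann. of Math. 60 (1954).
\bibitem{Gal} K.~Galicki, \emph{Multi-centre metrics with negative cosmological constant}, Classical Quantum Gravity 8 (1991).
\bibitem{GaL} K.~Galicki, H.~B.~Lawson, \emph{Quaternionic reduction and quaternionic orbifolds}, Math. Ann. 282 (1988).
\bibitem{Gro} M.~Gromov, \emph{Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. 12 (2014).
\bibitem{GrL} M.~Gromov, H.~B.~Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).
\bibitem{HS} Y.~Homma, U.~Semmelmann, \emph{Eigenvalue estimates and stability of positive quaternion-K\"ahler manifolds}, arXiv:2604.01333.
\bibitem{HJS} X.~Hu, D.~Ji, Y.~Shi, \emph{Volume comparison of conformally compact manifolds with scalar curvature $R\geq-n(n-1)$}, arXiv:1309.5430.
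\bibitem{HLW} Z.~Hu, K.~Liu, X.~Wan, \emph{Transverse rational curves and the LeBrun--Salamon conjecture}, arXiv:2610.10410.
\bibitem{JV} R.~Jiang, F.~Vargas Pallete, \emph{Volume comparison on finite-volume hyperbolic 3-manifolds}, arXiv:2509.03566.
\bibitem{KS} K.~Kr\"oncke, U.~Semmelmann, \emph{On stability and scalar curvature rigidity of quaternion-K\"ahler manifolds}, arXiv:2412.13351.
\bibitem{LT} M.-C.~Lee, L.-F.~Tam, \emph{Continuous metrics and a conjecture of Schoen}, arXiv:2111.05582.
\bibitem{LY} P.~Li, S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).
\bibitem{Loh} J.~Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. 313 (1999).
\bibitem{OAI} OpenAI, \emph{Contact Fano manifolds and the LeBrun--Salamon conjecture}, preprint (2026), github.com/openai/math.
\bibitem{Per} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
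\bibitem{Pet} J.~Petean, \emph{The Yamabe invariant of simply connected manifolds}, J. Reine Angew. Math. 523 (2000).
\bibitem{PY} J.~Petean, G.~Yun, \emph{Surgery and the Yamabe invariant}, Geom. Funct. Anal. 9 (1999).
\bibitem{Shi} W.-X.~Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).
\bibitem{Sim} M.~Simon, \emph{Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature}, Comm. Anal. Geom. 10 (2002).
\bibitem{Swe} P.~Sweeney Jr., \emph{New counterexamples to Min-Oo's conjecture via tunnels}, arXiv:2308.03184.
\bibitem{Wit} E.~Witten, \emph{Instability of the Kaluza--Klein vacuum}, Nuclear Phys. B 195 (1982).
\bibitem{Yuan} W.~Yuan, \emph{Volume comparison with respect to scalar curvature}, Anal. PDE 16 (2023).
\end{thebibliography}
\end{document}
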